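\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Const}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\De}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Biangular lines, Block lattices and Schematic $4$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

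\begin{abstract}
A $4$-design with three block intersection numbers is called \emph{schematic}. Kr\v{c}adinac and Vlahovi\'c Kruc found an infinite family of admissible parameters for such designs, and one further admissible parameter set on $659$ points, and left their existence open. We prove that none of these designs exists. More generally, we show that the only schematic $4$-$(2k+1,k,\lambda)$ designs are the Steiner system $S(4,5,11)$ and the $4$-$(23,11,48)$ design of the Golay code. This completes the determination of the parameters of schematic $4$-designs on at most $1000$ points, and classifies the self-complementary $5$-designs with four intersection numbers.

As in Gillespie's treatment of quasi-symmetric designs, we turn blocks into lines and reduce the problem to integer points on cubic curves. The infinite families of points are then removed by multiplying blocks coordinatewise. In particular, we prove that if all block intersections of a $3$-design are congruent to the block size modulo $\delta$, then $(\lambda_1-3\lambda_2+2\lambda_3)/\delta^2$ is an integer divisible by every prime factor of $\delta$.
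\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{intersection numbers} of a $t$-$(v,k,\lambda)$ design are the sizes of the intersections of pairs of distinct blocks. A long-standing problem is to find the designs that have few intersection numbers relative to $t$. Cameron \cite{cameron} and Delsarte \cite{delsarte} proved that if there are $s$ intersection numbers and $t\geq 2s-2$, then the blocks form an association scheme. For $s=2$ these are the quasi-symmetric designs, on which there is a large literature \cite{shriksane}. The $4$-designs with $s=2$ were classified by Enomoto, Ito and Noda \cite{ein} and Bremner \cite{bremner}.

The next case of the Cameron--Delsarte theorem is $t=4$, $s=3$. Kr\v{c}adinac and Vlahovi\'c Kruc \cite{kv,talk} called these designs \emph{schematic $4$-designs} and derived necessary conditions for their existence. They found that exactly eleven parameter sets with $4\leq k\leq v/2$ and $v\leq 1000$ are \emph{admissible}, that is, satisfy these conditions. The list is reproduced in Table \ref{tab:params}. Five of the sets are realised by known designs. Five more belong to the family
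\begin{equation}\label{eq:family}
v=8\delta^2-1,\quad k=4\delta^2-1,\quad \lambda=(\delta^2-1)(4\delta^2-3),
\end{equation}
with intersection numbers $2\delta^2-1$ and $2\delta^2-1\pm\delta$, which is admissible for all odd $\delta\geq 3$. The remaining set is $4$-$(659,329,390874)$. The existence of these designs was left open, and we are not aware that any case has since been decided. All of them have $v=2k+1$, and our main result is a classification under this hypothesis alone.

\begin{Thm}\label{thm:main}
Let $\De$ be a $4$-$(2k+1,k,\lambda)$ design with at most three intersection numbers. Then $\De$ is isomorphic to the Steiner system $S(4,5,11)$ or to the $4$-$(23,11,48)$ design described in Section \ref{sec:examples}.
\end{Thm}

This answers the existence question.

\begin{Thm}\label{thm:main2}
There is no schematic $4$-design with the parameters \eqref{eq:family} for any $\delta\geq 2$, and no schematic $4$-$(659,329,390874)$ design. A schematic $4$-$(v,k,\lambda)$ design with $4\leq k\leq v/2$ and $v\leq 1000$ exists if and only if $(v,k,\lambda)$ is one of
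$$(11,5,1),\quad (23,8,4),\quad (23,11,48),\quad (24,8,5),\quad (47,11,8).$$
\end{Thm}

The second sentence of Theorem \ref{thm:main2} uses the enumeration in \cite{kv}. Nothing else that we prove depends on a computer search.

A design is \emph{self-complementary} if the complement of each block is a block. Theorem \ref{thm:main} also characterises two of the $5$-designs of the Mathieu groups.

\begin{Thm}\label{thm:main3}
A self-complementary $5$-design with at most four intersection numbers is isomorphic to $S(5,6,12)$ or to the $5$-$(24,12,48)$ design formed by the dodecads of the extended binary Golay code.
\end{Thm}

Part of our argument resembles that of Gillespie \cite{gillespie}. He identified the points of a design with a distinguished basis and the blocks with further lines, and he played the geometry of the lines against the integrality of the design parameters until only integer points on a cubic curve remained. In \cite[Sections 6 and 7]{gillespie} this correspondence takes certain quasi-symmetric designs on $2k+1$ points to equiangular lines spanned by $\pm1$-vectors. We attach such vectors to designs with one more intersection number, and obtain lines with two angles. This time, however, infinitely many integer points survive. We remove most of them with the following theorem, in which $\lambda_i$ denotes the number of blocks through $i$ given points.

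\begin{Thm}\label{thm:div}
Let $\De$ be a $3$-$(v,k,\lambda)$ design with $k\leq v-2$, and let $\delta$ be a positive integer such that $|B\cap B'|\equiv k\pmod\delta$ for all blocks $B,B'$. Then
$$\zeta=\frac{\lambda_1-3\lambda_2+2\lambda_3}{\delta^2}$$
is an integer, and every prime that divides $\delta$ also divides $\zeta$.
\end{Thm}

The closest earlier results known to us are those of Calderbank \cite{calderbank} and of Blokhuis and Calderbank \cite{blokcal} on $2$-designs with congruent intersection numbers; see \cite{bagchi,harada} for more recent work in that direction. The theorems of \cite{calderbank,blokcal} impose no restriction when $\delta^2$ divides $\lambda_1-\lambda_2$, which happens in all of the open cases above. By contrast, $\zeta=2$ throughout the family \eqref{eq:family}, so Theorem \ref{thm:div} excludes every odd $\delta\geq3$ at once.

Two ingredients of our proofs come from elsewhere. The product defined by the third moment of a design is essentially the Norton product of Cameron, Goethals and Seidel \cite{cgs}. Summing integer-valued polynomials over a design is the method applied to tight spherical designs by Bannai, Munemasa and Venkov \cite{bmv}. What we add is the observation that this can force the code spanned by the blocks to be closed under multiplication.

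Section \ref{sec:prelims} fixes notation and states the results that we quote, and Section \ref{sec:examples} describes the known designs. Theorem \ref{thm:div} is proved in Section \ref{sec:lattice}. In Section \ref{sec:lines} we pass to lines, determine their angles, and solve the resulting Diophantine equation. Two infinite families remain, in which $\delta$ is a power of $2$, and these are treated in Section \ref{sec:products}. We deduce Theorems \ref{thm:main}--\ref{thm:main3} in Section \ref{sec:proofs}. The last section concerns designs with $v\neq 2k+1$, which we do not classify.

\section{Preliminaries}\label{sec:prelims}

\subsection{$t$-designs}
Let $t\leq k<v$ and $\lambda\geq 1$. A $t$-$(v,k,\lambda)$ design $\De=(\P,\B)$ consists of a $v$-set $\P$ of points and a set $\B$ of $k$-subsets of $\P$, the blocks, such that any $t$ points lie in exactly $\lambda$ blocks. Repeated blocks are not allowed. For $0\leq i\leq t$, any $i$ points lie in
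\begin{equation}\label{eq:lambda}
\lambda_i=b\binom{k}{i}\Big/\binom{v}{i}
\end{equation}
blocks, where $b=|\B|$. Consequently, a polynomial of degree at most $t$ in the characteristic vector of a set has the same average over $\B$ as over all $k$-subsets of $\P$. The blocks through a fixed point, with that point deleted, form the \emph{derived} $(t-1)$-design.

\begin{Thm}[Ray-Chaudhuri and Wilson \cite{rw}]\label{thm:rw}
A $4$-$(v,k,\lambda)$ design with $v\geq k+2$ has $b\geq\binom v2$. If it has three intersection numbers, then also $b\leq\binom v3$.
\end{Thm}

\subsection{Sign vectors and codes}
We write $(\alpha,\beta)$ for the standard inner product on $\R^n$, $\alpha\circ\beta$ for the coordinatewise product, $\one$ for the all-ones vector, and $e_i$ for the standard basis vectors. The set $\{\pm1\}^n$ is an elementary abelian $2$-group under $\circ$. Its characters are the maps
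$$y\mapsto y^T=\prod_{i\in T}y_i,$$
where $T$ is a set of coordinates. Its subgroups are the binary linear codes of length $n$, with $y$ corresponding to a word of weight $(n-(y,\one))/2$.

\begin{Thm}[see \cite{witt} and {\cite[Chapters 2 and 20]{ms}}]\label{thm:golay}
The Steiner systems $S(4,5,11)$ and $S(5,6,12)$ are unique up to isomorphism. Every binary linear $[24,12,8]$ code is equivalent to the extended Golay code. This code has weights $0,8,12,16,24$, its automorphism group is transitive on coordinates, and the supports of its $2576$ words of weight $12$ (the dodecads) form a $5$-$(24,12,48)$ design.
\end{Thm}

\section{Examples}\label{sec:examples}

\begin{Ex}\label{ex:11}
The Steiner system $S(5,6,12)$ is self-complementary, with intersection numbers $0,2,3,4$. Its derived design $S(4,5,11)$ has $66$ blocks and intersection numbers $1,2,3$.
\end{Ex}

\begin{Ex}\label{ex:23}
The design of dodecads is self-complementary, with intersection numbers $0,4,6,8$. Its derived design is a $4$-$(23,11,48)$ design with $1288$ blocks and intersection numbers $3,5,7$.
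\end{Ex}

\begin{Ex}\label{ex:others}
The Steiner system $S(5,8,24)$ is a $4$-$(24,8,5)$ design, and its blocks avoiding a given point form a $4$-$(23,8,4)$ design. Both have intersection numbers $0,2,4$. The minimum weight words of the binary quadratic residue code of length $47$ support a $4$-$(47,11,8)$ design with intersection numbers $1,3,5$; see \cite{kv}.
\end{Ex}

\section{The block lattice and the proof of Theorem \ref{thm:div}}\label{sec:lattice}

Let $\De=(\P,\B)$, $\delta$ and $\zeta$ be as in Theorem \ref{thm:div}, and put
\begin{equation}\label{eq:c}
c=\lambda_1-3\lambda_2+2\lambda_3.
\end{equation}
For a block $B$, let $\chi_B\in\Z^v$ be its characteristic vector and let $\psi_B=\one-\chi_B$. The \emph{block lattice} $\Lambda\subseteq\Z^v$ is generated by $\one$ and the $\chi_B$, or equivalently by $\one$ and the $\psi_B$.

\begin{Lem}\label{lem:closure}
The number $\zeta$ is an integer, and $\zeta\,\alpha\circ\beta\in\Lambda$ for all $\alpha,\beta\in\Lambda$.
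\end{Lem}

\begin{proof}
For points $i,j,l$, not necessarily distinct, the number of blocks that contain all three is
$$\lambda_3+(\lambda_2-\lambda_3)\bigl([i=j]+[i=l]+[j=l]\bigr)+c\,[i=j=l],$$
where a square bracket is $1$ if the statement in it holds and $0$ otherwise. Let $B,B'$ be blocks, possibly equal. Summing over $j\notin B$ and $l\notin B'$, and dividing by $\delta^2$, we obtain
\begin{equation}\label{eq:third}
\sum_{A\in\B}\frac{|A\setminus B|}{\delta}\,\frac{|A\setminus B'|}{\delta}\,\chi_A
=\zeta\,\psi_B\circ\psi_{B'}+\sigma(\psi_B+\psi_{B'})+\tau\one .
\end{equation}
Here $\sigma=(\lambda_2-\lambda_3)(v-k)/\delta^2$ does not depend on $B,B'$, while the rational number $\tau$ may. By hypothesis the coefficients on the left are integers, so this vector lies in $\Lambda$.

Fix distinct points $i,j$. Each other point lies in $\lambda_2-\lambda_3>0$ of the blocks that contain $i$ and avoid $j$. These blocks therefore cover $v-1>k$ points, so we can choose two distinct ones, $B$ and $B'$. The coordinates of \eqref{eq:third} at $i$, at a point of $B'\setminus B$, and at $j$ are
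$$\tau,\qquad\sigma+\tau,\qquad\zeta+2\sigma+\tau.$$
Hence $\sigma$ and $\zeta$ are integers. Returning to arbitrary $B,B'$, we see from \eqref{eq:third} first that $\tau$ is an integer, and then that $\zeta\,\psi_B\circ\psi_{B'}\in\Lambda$. The lemma follows by bilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We have shown that $\zeta\in\Z$. Suppose that a prime $p$ divides $\delta$ but not $\zeta$, and let $C$ be the image of $\Lambda$ in $\F_p^v$. By Lemma \ref{lem:closure}, $C$ is closed under coordinatewise multiplication. The blocks through a point $i$ have no other common point, so the product of their characteristic vectors is $e_i$. Thus $C=\F_p^v$.

On the other hand, let $B\neq B'$ be blocks. Modulo $p$, the vector $\chi_B-\chi_{B'}$ is non-zero and is orthogonal to $\one$ and to every $\chi_A$. Thus $C\neq\F_p^v$, a contradiction.
\end{proof}

\begin{Rem}
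The Steiner system $S(3,6,22)$ has $\delta=2$ and $c=21-15+2=8$, so $\zeta$ can be exactly the product of the primes dividing $\delta$.
\end{Rem}

\section{Designs on $2k+1$ points and Biangular lines}\label{sec:lines}

In this section and the next, $\De=(\P,\B)$ is a $4$-$(2k+1,k,\lambda)$ design with at most three intersection numbers. We put $u=k+1\geq5$ and $n=2u$. With $c$ as in \eqref{eq:c}, equation \eqref{eq:lambda} gives
\begin{equation}\label{eq:bc}
b=\frac{4c(n-1)(n-3)}{n},\qquad \lambda=\frac{c(k-2)(k-3)}{n}.
\end{equation}
In particular, $c>0$.

\begin{Const}\label{const:X}
Adjoin a point $\infty$ to $\P$. For $B\in\B$, let $x_B\in\{\pm1\}^n$ have entry $1$ on $B\cup\{\infty\}$ and $-1$ elsewhere, and let $X=\{x_B\,|\,B\in\B\}$. Then $X\subseteq\one^\perp$ and
\begin{equation}\label{eq:ip}
(x_B,x_{B'})=n-4|B\setminus B'|.
\end{equation}
The vector $e=e_\infty-\one/n$ also lies in $\one^\perp$, and $(e,x)=1$ for all $x\in X$.
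\end{Const}

This is the construction of \cite[Sections 6 and 7]{gillespie}, up to scaling. The set $X\cup-X$ corresponds to Alltop's extension of $\De$ \cite{alltop}.

\subsection{Moments}

\begin{Lem}\label{lem:moments}
The average of $x^T$ over $x\in X$ is $\mu_2=-1/(n-1)$ if $|T|=2$, and is $\mu_4=3/((n-1)(n-3))$ if $|T|=4$. Moreover, for $\alpha,\beta,\gamma\in\one^\perp$,
\begin{align}
\sum_{x\in X}(\alpha,x)x&=4c(n-3)\alpha,\label{eq:second}\\
\sum_{x\in X}(\alpha,x)(\beta,x)(\gamma,x)x&=4c(n-2)\bigl((\alpha,\beta)\gamma+(\alpha,\gamma)\beta+(\beta,\gamma)\alpha\bigr)\label{eq:fourth}\\
&\qquad-8c\bigl(n\,\alpha\circ\beta\circ\gamma-(\alpha\circ\beta\circ\gamma,\one)\one\bigr).\notag
\end{align}
\end{Lem}

\begin{proof}
Let $|T|=2$ or $4$. Since $\De$ is a $4$-design and $(-x)^T=x^T$, the average of $x^T$ over $X$ equals its average over all sign vectors in $\one^\perp$. It therefore depends only on $|T|$. Averaging the identities $x_1(x,\one)=0$ and $x_1x_2x_3(x,\one)=0$ gives $1+(n-1)\mu_2=0$ and $3\mu_2+(n-3)\mu_4=0$. This proves the first statement, and \eqref{eq:second} follows because $b(1-\mu_2)=4c(n-3)$.

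For a partition $\pi$ of $\{1,2,3,4\}$, let $I_\pi(i_1,\ldots,i_4)$ be $1$ if the indices are constant on each part of $\pi$, and $0$ otherwise. Checking each pattern of equalities among the indices shows that the average of $x_{i_1}x_{i_2}x_{i_3}x_{i_4}$ is $\sum_\pi a_\pi I_\pi$, where $a_\pi$ is given by
$$\begin{array}{c|ccccc}
\text{part sizes}&1,1,1,1&2,1,1&3,1&2,2&4\\ \hline
a_\pi&\mu_4&\mu_2-\mu_4&2\mu_4-2\mu_2&1-2\mu_2+\mu_4&-2+8\mu_2-6\mu_4.
\end{array}$$
When this is contracted with four vectors of $\one^\perp$, the partitions having a part of size one contribute nothing. By \eqref{eq:bc}, the last two coefficients are $4c(n-2)/b$ and $-8cn/b$. So the two sides of \eqref{eq:fourth} have the same inner product with each vector of $\one^\perp$. As both sides lie in $\one^\perp$, they are equal.
\end{proof}

\subsection{The angles}
We show next that the cosines of the angles between the lines spanned by $X$ are $0$ and $1/\rho$ for some integer $\rho$.

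\begin{Prop}\label{prop:angles}
There are integers $\delta\geq1$ and $\rho\geq2$ such that $n=4\rho\delta$ and the set of inner products of distinct vectors of $X$ is $\{0,\pm4\delta\}$. Moreover,
\begin{equation}\label{eq:D}
\frac{c}{\delta^2}=\frac{\rho(\rho^2-1)}{D},\qquad\text{where }\ D=3\rho^2\delta-4\rho\delta^2-2\rho+3\delta>0.
\end{equation}
\end{Prop}

\begin{proof}
Fix $y\in X$ and write $\xi=(x,y)/2$ for $x\in X$. By \eqref{eq:ip}, $\xi$ is an integer of the same parity as $u$. It equals $u$ when $x=y$, and otherwise $|\xi|\leq u-2$. Apply Lemma \ref{lem:moments} with $\alpha=\beta=\gamma=y$, and take inner products with $e$ and $y$. With sums over $x\in X$, this gives
\begin{equation}\label{eq:powers}
\sum\xi=2c(2u-3),\quad\sum\xi^2=u\sum\xi,\quad\sum\xi^3=2cu(3u-4),\quad\sum\xi^4=u\sum\xi^3.
\end{equation}
Using \eqref{eq:bc}, we find that $\sum(u-\xi)=4c(u-1)(2u-3)$ and $\sum(u-\xi)\xi^2=4cu(u-1)(u-2)$. Thus, with respect to the weights $u-\xi$, the averages of $\xi,\xi^2,\xi^3$ are $0,\omega,0$, where
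$$\omega=\frac{u(u-2)}{2u-3}.$$
Since $\gcd(2u-3,u(u-2))=\gcd(3,u)$ and $u\geq5$, the number $\omega$ is not an integer.

If there were at most two intersection numbers, then some monic quadratic $Q$ with integer coefficients would vanish at $\xi$ for all $x\neq y$. Its weighted average $\omega+Q(0)$ would then be zero, which is impossible. So there are exactly three intersection numbers. Let
$$F(\xi)=\xi^3-f_1\xi^2+f_2\xi-f_3$$
have the three corresponding values of $\xi$ as its roots. Its weighted average is zero, so
\begin{equation}\label{eq:f3}
f_3=-\omega f_1.
\end{equation}
Its unweighted sum is $F(u)>0$, so \eqref{eq:bc}, \eqref{eq:powers} and \eqref{eq:f3} give
\begin{equation}\label{eq:E}
F(u)=2cE,\qquad\text{where }\ E=u(3u-4)+(2u-3)f_2-2(u-1)f_1>0.
\end{equation}
The bound $b\geq\binom{n-1}2$ of Theorem \ref{thm:rw} says that $2c(2u-3)\geq u(u-1)$. Therefore
$$0\leq\frac{(2u-3)F(u)}{u}-(u-1)E=-(u-2)(2u-3)(f_2+\omega),$$
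and so
\begin{equation}\label{eq:f2}
f_2\leq-\omega.
\end{equation}

We claim that $f_1=0$. Suppose not. By \eqref{eq:f3}, $f_1$ and $f_3$ have opposite signs. After multiplication by the sign of $f_1$, the roots of $F$ are therefore $a_1,a_2,-a_3$ for some positive integers $a_1>a_2$ and $a_3$. Now \eqref{eq:f3} and \eqref{eq:f2} read
$$a_3(a_1a_2+\omega)=\omega(a_1+a_2),\qquad a_1a_2+\omega\leq a_3(a_1+a_2).$$
Hence $\omega\leq a_3^2$, and the inequality is strict as $\omega\notin\Z$. It follows that
$$a_1a_2a_3=\omega|f_1|<a_3^2(a_1+a_2-a_3),$$
that is, $(a_1-a_3)(a_2-a_3)<0$. So $d=a_3-a_2$ is a positive even integer, and $|f_1|=a_1-d<u-2$. Since $\omega f_1$ is an integer, this forces $u=3\ell$ for some integer $\ell\geq2$, and
$$|f_1|=2\ell-1,\qquad a_1=2\ell-1+d,\qquad a_1a_2a_3=\ell(3\ell-2).$$
From $E>0$ we obtain
$$2\ell d<a_1d+a_2a_3=-f_2<\frac{\ell(9\ell-4)}{2\ell-1}+\frac{2(3\ell-1)}{3}<7\ell,$$
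so $d=2$. Then $2\ell+1$ divides $\ell(3\ell-2)$. As $4\ell(3\ell-2)\equiv7\pmod{2\ell+1}$, we get $\ell=3$. Thus $k=8$, $(a_1,a_2,a_3)=(7,1,3)$ and $E=-48-16f_1$, so $f_1=-5$. The roots of $F$ are $-7,-1,3$, and the intersection numbers are $0,3,5$. Two disjoint blocks cover $16$ of the $17$ points, and a block through the last point has $7$ points in their union. But $7$ is not a sum of two intersection numbers. This proves the claim.

Hence $f_1=f_3=0$. So $0$ is a root of $F$, $u$ is even, and the other roots are $\pm2\delta$ for some positive integer $\delta$. Put $\rho=u/(2\delta)>1$. The Gram matrix of $X$ is $4\delta(\rho I+S)$ for an integer matrix $S$, and it is singular because $b\geq\binom{n-1}2>n$. Thus $-\rho$ is a rational eigenvalue of $S$, and so $\rho$ is an integer. (This is Neumann's argument for equiangular lines \cite[Theorem 3.4]{lemmens}.) Finally, $F(u)=8\delta^3\rho(\rho^2-1)$ and $E=4\delta D$, so \eqref{eq:D} follows from \eqref{eq:E}.
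\end{proof}

\subsection{Integer points}
By \eqref{eq:ip} and Proposition \ref{prop:angles}, $\delta$ divides $|B\setminus B'|$ for all blocks $B,B'$. Theorem \ref{thm:div} therefore applies, and
$$\zeta=\rho(\rho^2-1)/D$$
is a positive integer divisible by each prime factor of $\delta$.

\begin{Prop}\label{prop:points}
One of the following holds:
\begin{itemize}
\item[i)] $\rho=3$, $\delta=1$ and $\zeta=2$;
\item[ii)] $\rho=2\delta$, $\zeta=2$, and $\delta\geq2$ is a power of $2$;
\item[iii)] $3\rho=4\delta+1$, $\zeta=4\rho/3$, and $\delta\geq2$ is a power of $2$.
\end{itemize}
\end{Prop}

\begin{proof}
If $\delta=1$, then $D=3(\rho-1)^2$. So $\rho-1$ divides $\rho(\rho+1)$, and hence divides $2$. As $k=2\rho-1\geq4$, we are in case i). From now on let $\delta\geq2$.

Put $\epsilon=3\rho-4\delta$. Then
\begin{equation}\label{eq:4D}
4D=3\epsilon(\rho^2-1)-\rho(\epsilon^2-1),
\end{equation}
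so $D>0$ implies $\epsilon\geq0$. If $\epsilon=0$, then $\zeta=4(\rho^2-1)$ and $n=3\rho^2$, and \eqref{eq:bc} gives $b=(n-1)(n-3)^2>\binom{n-1}3$. This contradicts Theorem \ref{thm:rw}, so $\epsilon\geq1$.

Reducing $4D\zeta=4\rho(\rho^2-1)$ modulo $\rho$ shows that $j=3\zeta\epsilon/\rho$ is a positive integer. In terms of $j$, the same equation becomes
\begin{equation}\label{eq:curve}
3(j-4)\Bigl(\rho-\frac1\rho\Bigr)=j\Bigl(\epsilon-\frac1\epsilon\Bigr),
\end{equation}
which for fixed $j$ is a cubic curve in $(\rho,\epsilon)$. With $i=j\delta-3\rho$, it can be rewritten as
\begin{equation}\label{eq:curve2}
4i\rho\epsilon=3(j-4)\epsilon-j\rho.
\end{equation}
By \eqref{eq:curve}, $j\geq4$. We shall use the fact that $z-1/z$ is increasing for $z>0$.

Suppose that $j=5$. Then \eqref{eq:curve} gives $2\leq\epsilon<\rho$, so $0<5\rho-3\epsilon<4\rho\epsilon$. This contradicts \eqref{eq:curve2}.

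Suppose that $j\geq7$. Then $3(j-4)>j$, so $\epsilon>\rho$ by \eqref{eq:curve}. Hence \eqref{eq:curve2} gives $i\geq1$ and $4i\rho<3j$. Multiplying by $\delta$, we get $i(4\rho\delta-3)<9\rho$, which forces $i=1$ and $\delta=2$. Then $2j=3\rho+1$, and \eqref{eq:curve2} becomes $\rho(3\rho+1)=(\rho-21)\epsilon$. This is impossible, as $0<\epsilon<3\rho$.

If $j=6$, then $\epsilon=\rho$, so $\rho=2\delta$ and $\zeta=2$. If $j=4$, then $\epsilon=1$, so $\zeta=4\rho/3$ and $\gcd(\rho,\delta)=1$. In both cases no odd prime divides both $\delta$ and $\zeta$, so $\delta$ is a power of $2$ by Theorem \ref{thm:div}.
\end{proof}

\begin{Rem}
The solutions with $j=6$ are the parameters \eqref{eq:family}. Those with $j=4$ form a second infinite family, $(\rho,\delta)=(3,2),(15,11),(27,20),\ldots$. Its first member is Example \ref{ex:23}, and its second is the parameter set on $659$ points.
\end{Rem}

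\section{Products of blocks and the prime $2$}\label{sec:products}

It remains to treat cases ii) and iii) of Proposition \ref{prop:points}. We write
$$q=4\delta,\qquad h=\rho\delta,\qquad\ip xy=(x,y)/q.$$
Thus $n=q\rho=4h$, $k=2h-1$, $c=\zeta\delta^2$, and $\ip xy\in\Z$ for all $x,y\in X$.

\begin{Lem}\label{lem:UV}
Let $y,w\in X$ and $g=\ip yw$. Then the vectors
$$U=\sum_{x\in X}\ip yx^2\ip wx\,x,\qquad V=\sum_{x\in X}\ip yx\ip wx\,x$$
are given by
\begin{align*}
U&=\zeta\bigl(\rho(h-1)w+kgy\bigr),\\
V&=\frac\zeta2\bigl(y\circ w+k(y+w)+(1-2\delta g)\one+(kg-\rho)qe_\infty\bigr).
\end{align*}
\end{Lem}

\begin{proof}
For $U$, apply \eqref{eq:fourth} to $y,y,w$, noting that $y\circ y\circ w=w$. For $V$, apply \eqref{eq:fourth} to $y,w,e$. Here $(e,x)=1$ for all $x\in X$, and $y\circ w\circ e=e_\infty-(y\circ w)/n$ has coordinate sum $1-g/\rho$. Hence
$$V=\frac\zeta4\Bigl((n-2)(qge+y+w)-2ne_\infty+2y\circ w+2(1-g/\rho)\one\Bigr),$$
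and substituting $e=e_\infty-\one/n$ gives the result.
\end{proof}

\begin{Prop}\label{prop:caseii}
Case ii) of Proposition \ref{prop:points} does not occur.
\end{Prop}

\begin{proof}
Choose $y,w\in X$ with $\ip yw=1$. Taking the inner product of $U-V$ with $w/q-e_\infty$ gives
$$\sum_{x\in X}\ip yx\bigl(\ip yx-1\bigr)\ip wx\bigl(\ip wx-1\bigr)=\zeta\bigl(\rho(\rho-2)(h-1)-k+\delta(4h-3)\bigr).$$
Each term on the left is divisible by $4$. In case ii), $\zeta=2$, both $\rho$ and $\delta$ are even, and $k$ is odd. So the right side is congruent to $2$ modulo $4$, a contradiction.
\end{proof}

For the rest of this section we assume that case iii) holds. Then $q$ is a power of $2$, $\zeta/4=\rho/3$ is an odd integer, and
\begin{equation}\label{eq:nq}
3\rho=q+1,\qquad 3n=q(q+1),\qquad 4D=3(\rho^2-1).
\end{equation}
In particular $9$ divides $q+1$, so $q=8$ or $q\geq512$.

Let $G$ be the subgroup of $\{\pm1\}^n$ generated by $X$, and for $y\in G$ put $J(y)=(y,\one)$. Every element of $G$ has entry $1$ at $\infty$, so $-\one\notin G$.

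\begin{Lem}\label{lem:group}
The following hold.
\begin{itemize}
\item[i)] $q$ divides $J(y)$ for all $y\in G$.
\item[ii)] $J(y)^2\leq q(\rho^2-1)$ for all $y\in G\setminus\{\one\}$.
\item[iii)] If $|T|\in\{2,4,6\}$, then the character $y\mapsto y^T$ is non-trivial on $G$.
\end{itemize}
\end{Lem}

\begin{proof}
i) Let $M$ be the lattice generated by $X$, $\one$ and $qe_\infty$. The coordinate sum of every vector of $M$ is divisible by $q$. Let $y,w\in X$, and let $U,V$ be as in Lemma \ref{lem:UV}. Then
$$\frac{U-V}{2}=\sum_{x\in X}\binom{\ip yx}{2}\ip wx\,x\in M.$$
Since $\zeta$ is even, $U/2\in M$, and hence $V/2\in M$. As $\zeta/4=\rho/3$ is an integer, the formula for $V$ shows that $(\rho/3)\,y\circ w\in M$. Also $y\circ\one=y$ and $y\circ e_\infty=e_\infty$. Therefore multiplication by $(\rho/3)y$ maps $M$ into itself. By induction,
$$(\rho/3)^m\,y_1\circ\cdots\circ y_m\in M\qquad\text{for all }y_1,\ldots,y_m\in X.$$
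Since $\rho/3$ is coprime to $q$, this proves i).

ii) Let $y\in G\setminus\{\one\}$ and $\theta=J(y)/n$, so $|\theta|<1$. The vector $\alpha=y-\theta\one$ lies in $\one^\perp$, and
$$\sum_i\alpha_i^2=n(1-\theta^2),\qquad\sum_i\alpha_i^4=n(1-\theta^2)(1+3\theta^2).$$
For $x\in X$, the inner product $(\alpha,x)=J(x\circ y)$ is a multiple of $q$ by i). So Lemma \ref{lem:moments} gives
\begin{align*}
0\leq\sum_{x\in X}(\alpha,x)^2\bigl((\alpha,x)^2-q^2\bigr)&=4cn(1-\theta^2)\bigl(3n^2(1-\theta^2)-8n-q^2(n-3)\bigr)\\
&=4cn(1-\theta^2)\bigl(4qD-3J(y)^2\bigr).
\end{align*}
Now ii) follows from \eqref{eq:nq}.

iii) If $|T|=2$ or $4$, then the average of $x^T$ over $X$ is not $1$, by Lemma \ref{lem:moments}. Suppose that $|T|=6$ and $x^T=1$ for all $x\in X$. Split $T$ into a $2$-set $T_1$ and a $4$-set $T_2$. Then $x^{T_1}=x^{T_2}$ for all $x\in X$, so $\mu_2=\mu_4$. But $\mu_2<0<\mu_4$.
\end{proof}

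These three facts confine the order of $G$ to a short interval.

\begin{Lem}\label{lem:order}
We have $\displaystyle n+\binom n3\leq|G|<\frac{n^3}{5}$.
\end{Lem}

\begin{proof}
The lower bound is proved in the same way as Rao's bound for orthogonal arrays. By Lemma \ref{lem:group}-iii), the characters $y\mapsto y^T$ with $|T|=1$ or $3$ have distinct restrictions to $G$, and $G$ has only $|G|$ characters.

For the upper bound, expand $J^2$, $J^4$ and $J^6$ as sums of characters. Only sets $T$ of even size at most $6$ occur. By Lemma \ref{lem:group}-iii), the averages of these three functions over $G$ are therefore the same as over $\{\pm1\}^n$, namely
$$n,\qquad 3n^2-2n,\qquad 15n^3-30n^2+16n.$$
Put $W=J^2(J^2-q^2)$, which is non-negative on $G$ by Lemma \ref{lem:group}-i). Using $q^2=3n-q$ and $q\geq8$, we find that
$$\sum_{y\in G}W(y)=n(q-2)|G|,\qquad\sum_{y\in G}J(y)^2W(y)=n\bigl(6n^2+(q-8)(3n-2)\bigr)|G|\geq6n^3|G|.$$
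In the second sum, the term $y=\one$ is less than $n^6$. By Lemma \ref{lem:group}-ii), the other terms add up to at most
$$q(\rho^2-1)\cdot n(q-2)|G|<n^3|G|.$$
Hence $5n^3|G|<n^6$.
\end{proof}

\begin{Prop}\label{prop:caseiii}
In case iii) of Proposition \ref{prop:points}, $\De$ is isomorphic to the $4$-design of Example \ref{ex:23}.
\end{Prop}

\begin{proof}
Suppose that $q\geq512$. Then $n-3>q^2/3$ and $(1+1/q)^3<135/128$. By Lemma \ref{lem:order} and \eqref{eq:nq},
$$\frac{q^6}{256}<\frac{q^6}{162}<\frac{(n-3)^3}{6}<|G|<\frac{q^6}{135}\Bigl(1+\frac1q\Bigr)^3<\frac{q^6}{128}.$$
So $|G|$ lies strictly between two consecutive powers of $2$. This is impossible, since $G$ is a $2$-group.

Hence $q=8$, so $\rho=3$, $n=24$, $c=16$, and $b=1288$ by \eqref{eq:bc}. Lemma \ref{lem:order} gives $2048\leq|G|<2765$, so $|G|=2^{11}$. By Lemma \ref{lem:group}-ii), $|J(y)|\leq8$ for all $y\in G\setminus\{\one\}$. Thus $G\cup-G$ is a binary linear $[24,12,8]$ code, which is the extended Golay code by Theorem \ref{thm:golay}. The set $X\cup-X$ consists of $2576$ of its words of weight $12$, and so of all of them. Therefore $\De$ is the derived design at $\infty$ of the design of dodecads.
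\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:main2} and \ref{thm:main3}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One of the three cases of Proposition \ref{prop:points} holds. In case i) we have $n=12$, $k=5$ and $c=2$. So $\lambda=1$ by \eqref{eq:bc}, and $\De$ is the unique $S(4,5,11)$. The other two cases are settled by Propositions \ref{prop:caseii} and \ref{prop:caseiii}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The parameters in the first sentence all have $v=2k+1>23$, so Theorem \ref{thm:main} excludes them. By \cite{kv}, the parameters of any schematic $4$-design with $4\leq k\leq v/2$ and $v\leq1000$ appear in Table \ref{tab:params}. We have just excluded the last six rows, and the first five are realised in Section \ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
A self-complementary $5$-design is a $5$-$(2k+2,k+1,\lambda)$ design for some $k\geq4$, and $0$ is one of its intersection numbers. Its derived design at any point is therefore a $4$-$(2k+1,k,\lambda)$ design with at most three intersection numbers. By Theorem \ref{thm:main}, this is the $4$-design of Example \ref{ex:11} or Example \ref{ex:23}. The blocks that avoid the chosen point are the complements of the blocks that contain it, so the derived design determines the $5$-design.
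\end{proof}

\section{On the Existence of Further Schematic $4$-designs}\label{sec:further}

A standard count shows why the difference $v-2k=1$ is exceptional.

\begin{Prop}\label{prop:offset}
If a schematic $4$-$(v,k,\lambda)$ design exists and $f=v-2k$, then $v-3$ divides $(f^2-1)^2(f^2-9)$.
\end{Prop}

\begin{proof}
Fix a block $B$, put $z=|B\setminus A|$ for $A\in\B$, and let $K_i=(k-i)(v-k-i)$. For $1\leq j\leq4$, counting ordered $j$-tuples of distinct points of $B$ that are avoided by $A$ gives
$$\sum_{A\in\B}z(z-1)\cdots(z-j+1)=b\prod_{i=0}^{j-1}\frac{K_i}{v-i}.$$
The monic quartic whose roots are $0$ and the three other possible values of $z$ is an integer combination of these four falling factorials, and its sum over $\B$ is zero. Multiplying this relation by $v(v-1)(v-2)(v-3)/(bK_0)$, we see that $v-3$ divides $K_1K_2K_3$. The result follows, since $4K_i=(v-2i)^2-f^2\equiv(3-2i)^2-f^2\pmod{v-3}$.
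\end{proof}

This bounds $v$ in terms of $f\geq0$ unless $f=1$ or $3$, and Theorem \ref{thm:main} covers $f=1$.

\begin{Cor}
For each non-negative integer $f\neq3$, there are only finitely many schematic $4$-designs with $v=2k+f$.
\end{Cor}

Table \ref{tab:params} contains no parameter set with $f=3$, but we have not excluded this value in general.

\begin{Prob}
Is there a schematic $4$-design with $4\leq k\leq v/2$ and $v>47$? In particular, is there one with $v=2k+3$?
\end{Prob}

By Theorems \ref{thm:main} and \ref{thm:main2}, such a design would have $v>1000$ and $v\neq2k+1$.

\appendix
\section{Table}

In Table \ref{tab:params}, $\delta$ is the largest integer modulo which all the intersection numbers are congruent to $k$, and $\zeta$ is as in Theorem \ref{thm:div}. The six negative entries are new.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}rrrcrrc@{}}\toprule
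$v$&$k$&$\lambda$&Intersection numbers&$\delta$&$\zeta$&Existence\\ \midrule
11&5&1&1, 2, 3&1&2&Yes\\
23&8&4&0, 2, 4&2&10&Yes\\
23&11&48&3, 5, 7&2&4&Yes\\
24&8&5&0, 2, 4&2&16&Yes\\
47&11&8&1, 3, 5&2&110&Yes\\ \midrule
71&35&264&14, 17, 20&3&2&No\\
199&99&2328&44, 49, 54&5&2&No\\
391&195&9264&90, 97, 104&7&2&No\\
647&323&25680&152, 161, 170&9&2&No\\
659&329&390874&153, 164, 175&11&20&No\\
967&483&57720&230, 241, 252&11&2&No\\
\bottomrule
\end{tabular}
\medskip
\caption{The admissible parameters of schematic $4$-designs with $4\leq k\leq v/2$ and $v\leq1000$, from \cite{kv}.}\label{tab:params}
\end{table}

\end{document}
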